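\documentclass[11pt, a4paper, leqno]{amsart}
\usepackage{amssymb}
\title{Classification of semi-algebraic $p$-adic sets without
rectilinearization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}

\begin{document}
\begin{abstract}
We give a short proof of R.~Cluckers' theorem that dimension
classifies the infinite $p$-adic semi-algebraic sets up to
semi-algebraic bijection.
\end{abstract}
\maketitle

Up to semi-algebraic bijection, a real semi-algebraic set is
determined by two invariants, its dimension and its Euler
characteristic \cite{vdD}. Over a finite extension of $\Q_p$ the
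second one has no counterpart, because the Grothendieck ring vanishes
\cite{CH}, and R.~Cluckers \cite{C} showed that the first one
suffices:
\begin{quote}\textit{Every infinite $p$-adic semi-algebraic set is in
semi-algebraic bijection with the affine space of the same
dimension.}
\end{quote}

Most of the work in \cite{C} goes into a rectilinearization theorem,
which cuts a set into pieces isomorphic to products of one dimensional
sets. It is proved by an induction on the dimension in which one also
has to make the valuations of finitely many semi-algebraic functions
monomial. The classification was later extended to subanalytic sets by
Cluckers \cite{C2}, and to $p$-optimal fields with the extreme value
property by L.~Darni\`ere and I.~Halupczok \cite{DH}. Both extensions
go through a preparation theorem for definable functions.
\par
The proof in this note needs no rectilinearization, no preparation of
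semi-algebraic functions and no induction on the dimension. Say that
$Y$ absorbs $A$ if adding a disjoint copy of $A$ to $Y$ does not
change the isomorphism class of $Y$. The point is that absorbed sets
can be \emph{subtracted} from each other. It is hard to cut a cell
into products, but it is easy to write a cell as a difference of two
sets which can be cut into products. Consequently affine space absorbs
all its semi-algebraic subsets, and the classification follows. We
rely on two standard results which are also the starting point of
\cite{C}, namely cell decomposition, due to J.~Denef, and the
dimension theory of P.~Scowcroft and L.~van den Dries.
\par
Absorption is an old notion from cardinal arithmetic \cite{T}.
Cluckers and Halupczok use it for Presburger sets under the name
``eating'' \cite[\S2.2]{CHal}, and the last step of \cite{C} shows
that an affine space absorbs the smaller ones. Our maps in one
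variable (powers, multiplication by a uniformizer, inversion), and the
idea of playing a power map against a count of cosets, come from the
work of Cluckers and D.~Haskell \cite{CH} and from \cite{C}. No result
of these papers is assumed.
\par
Throughout, $K$ is a finite extension of $\Q_p$, with valuation
$v:K^\times\to\Z$, valuation ring $R$ and uniformizer $\pi$. For
$n\geq1$ we write $P_n$ for the group of $n$-th powers in $K^\times$.
Recall that $P_n$ has finite index in $K^\times$ and that $K$ has only
finitely many roots of unity. The \emph{semi-algebraic} subsets of
$K^m$ form the Boolean algebra generated by the sets
$\{x\mid f(x)\in P_n\}$, where $f$ is a polynomial over $K$. By
\cite{M,PR} they are exactly the sets definable with parameters in the
field $K$, and the relation $v(x)\leq v(y)$ is among them. A subgroup
of finite index $n$ in $K^\times$ is a finite union of cosets of
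$P_n$, so it is semi-algebraic.
\par
An \emph{isomorphism} is a bijection with semi-algebraic graph, and
$A\cong B$ means that there is one from $A$ to $B$. The parts of a
partition are always taken semi-algebraic. We write $A\sqcup B$ for
the disjoint union $(\{0\}\times A)\cup(\{1\}\times B)$, where $A$ and
$B$ are first placed in a common affine space by adding zero
coordinates, and $s\cdot A$ for the disjoint union of $s$ copies
of~$A$. The space $K^0$ is a point.

\begin{definition}
Let $A$ and $Y$ be semi-algebraic sets. We say that $Y$ \emph{absorbs}
$A$ if $A\sqcup Y\cong Y$.
\end{definition}
This depends only on the isomorphism classes of $A$ and $Y$.

\begin{lemma}\label{rules}
Let $A,B,D,Y,Z$ be semi-algebraic sets, and suppose that $Y$ absorbs
$A$ and $B$.
\begin{enumerate}
\item[(i)] $Y$ absorbs $A\sqcup B$.
\item[(ii)] If $B\subset A$, then $Y$ absorbs $A\setminus B$.
\item[(iii)] If $Y\subset Z$, then $Z$ absorbs $A$.
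\item[(iv)] $D\times Y$ absorbs $D\times A$.
\end{enumerate}
\end{lemma}
\begin{proof}
For (i) we have $A\sqcup B\sqcup Y\cong A\sqcup Y\cong Y$, and for
(ii)
\[
(A\setminus B)\sqcup Y\cong(A\setminus B)\sqcup B\sqcup Y
\cong A\sqcup Y\cong Y.
\]
For (iii) add $Z\setminus Y$ to both sides of $A\sqcup Y\cong Y$, and
for (iv) multiply both sides by $D$.
\end{proof}

We first show that the line absorbs a few simple sets.

\begin{lemma}\label{coset}
Let $H$ be a subgroup of finite index in $K^\times$ and let
$\lambda\in K^\times$. Then $K$ absorbs $R\cap\lambda H$.
\end{lemma}
\begin{proof}
Put $H^+=R\cap H$, and similarly for other subgroups. If $\gamma$ is
an element of least valuation in the nonempty set $R\cap\lambda H$,
then $R\cap\lambda H=\gamma H^+\cong H^+$. So it is enough to treat
$H^+$. The same observation, applied to each coset, shows that
\begin{equation}\label{index}
H_1^+\cong[H_1:H_2]\cdot H_2^+
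\end{equation}
whenever $H_2\subset H_1$ are subgroups of finite index in $K^\times$.
\par
Choose a prime $\ell$ which does not divide the number of roots of
unity in $K$, so that $\varphi:x\mapsto x^\ell$ is a group isomorphism
from $K^\times$ onto $P_\ell$. Write $[K^\times:P_\ell]=s+1$; here
$s\geq1$ because $\pi\notin P_\ell$. As $v(H)$ is infinite cyclic, $H$
has a subgroup $G$ of index $s$. We have
\[
[K^\times:\varphi(G)]=(s+1)[P_\ell:\varphi(G)]=(s+1)[K^\times:G],
\]
so $\varphi(G)$ has index $s+1$ in $G$. Moreover $\varphi$ maps $G^+$
isomorphically onto $\varphi(G)^+$. Using (\ref{index}) twice, we get
\[
G^+\cong(s+1)\cdot\varphi(G)^+\cong(s\cdot G^+)\sqcup G^+
\cong H^+\sqcup G^+.
\]
Thus $G^+$ absorbs $H^+$, and so does $K$ by Lemma~\ref{rules}(iii).
\end{proof}

\begin{cor}\label{line}
The line $K$ absorbs $\{0\}$ and each coset $\lambda P_n$ with
$\lambda\in K^\times$.
\end{cor}
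\begin{proof}
We use Lemma~\ref{coset} and Lemma~\ref{rules}(i),(ii). The group
$H=\pi^{\Z}(1+\pi R)$ has finite index in $K^\times$, and
$H^+\setminus\pi H^+=1+\pi R\cong R$. Hence $K$ absorbs $R$. It also
absorbs $R\cap K^\times$, and therefore the difference $\{0\}$.
\par
The coset $\lambda P_n$ is the disjoint union of $R\cap\lambda P_n$
and $\lambda P_n\setminus R$, and $t\mapsto1/(\pi t)$ is an
isomorphism from the second set onto $R\cap(\pi\lambda)^{-1}P_n$.
\end{proof}

We now state the two results that we quote. The first concerns the
dimension, which is defined as in \cite{C}.

\begin{definition}[\cite{SvdD}]\label{defdim}
For a nonempty semi-algebraic set $X$, $\dim(X)$ is the largest $m$
for which some semi-algebraic subset of $X$ is isomorphic to a
nonempty open subset of $K^m$.
\end{definition}
This maximum exists by \cite{SvdD}, and it is clearly invariant under
isomorphisms.

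\begin{proposition}[\cite{SvdD}, Cor.~3.1]\label{open}
Every semi-algebraic set has a finite partition in which each part is
isomorphic to a nonempty open subset of $K^k$, for some $k\geq0$
depending on the part.
\end{proposition}

The second is Denef's theorem. We need only its version for sets, and
only with respect to the last variable; the formulation below is the
one in \cite[\S2]{DH}.

\begin{theorem}[Cell Decomposition \cite{D1,D2}]\label{cells}
Let $m\geq1$. Every semi-algebraic subset of $K^m$ has a finite
partition in which each part is either the graph of a semi-algebraic
function $c:D\to K$, or a set
\[
\{(x,t)\in D\times K\mid v(a_1(x))\leq v(t-c(x))\leq v(a_2(x)),\
t-c(x)\in\lambda P_n\}
\]
with a nonempty fiber over each $x\in D$, where one or both
inequalities may be omitted. Here $D\subset K^{m-1}$, $c:D\to K$ and
$a_1,a_2:D\to K^\times$ are semi-algebraic, $\lambda\in K^\times$ and
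$n\geq1$.
\end{theorem}

The following proposition takes the place of rectilinearization.

\begin{proposition}[Absorption]\label{absorption}
For $m\geq1$, the space $K^m$ absorbs each of its semi-algebraic
subsets.
\end{proposition}
\begin{proof}
Let $D\subset K^{m-1}$ be semi-algebraic, $\lambda\in K^\times$ and
$n\geq1$. By Lemma~\ref{coset}, Corollary~\ref{line} and
Lemma~\ref{rules}(iv), the products
\begin{equation}\label{products}
D\times\{0\},\qquad D\times\lambda P_n,\qquad
D\times(R\cap\lambda P_n)
\end{equation}
are absorbed by $D\times K$, hence by $K^m$ (Lemma~\ref{rules}(iii)).
\par
Next, for a semi-algebraic function $a:D\to K^\times$ put
\[
W(a)=\{(x,t)\in D\times\lambda P_n\mid v(a(x))\leq v(t)\}.
\]
The map $(x,t)\mapsto(x,t/a(x))$ is an isomorphism from $W(a)$ onto
\[
\bigcup_\mu\ \{x\in D\mid a(x)\in\mu P_n\}\times
(R\cap\lambda\mu^{-1}P_n),
\]
where $\mu$ runs over representatives of $K^\times/P_n$. This is a
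finite disjoint union of products as in (\ref{products}), so $K^m$
absorbs $W(a)$.
\par
By Lemma~\ref{rules}(i) it remains to show that $K^m$ absorbs each
part $C$ as in Theorem~\ref{cells}. After the isomorphism
$(x,t)\mapsto(x,t-c(x))$ we have $c=0$. If $C$ is a graph, it is now
$D\times\{0\}$ and we are done. Otherwise $C=A\setminus B$ with
\[
A=W(a_1),\qquad B=W(\pi a_2),
\]
except that we take $A=D\times\lambda P_n$ if the first inequality is
omitted and $B=\emptyset$ if the second is omitted. We have
$B\subset A$: this is clear if an inequality is omitted, and otherwise
$v(a_1)\leq v(a_2)$ on $D$ because the fibers of $C$ are nonempty.
Since $K^m$ absorbs $A$ and $B$, it absorbs $C$ by
Lemma~\ref{rules}(ii).
\end{proof}

\begin{remark}
A rescaling of $t$ can normalize one of the bounds $a_1,a_2$, but in
general not both at once. This is why \cite{C} has to control how
$v(a_2/a_1)$ varies over $D$. Subtraction lets us rescale separately
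for the two bounds, so that nothing has to be known about $D$, $a_1$
or $a_2$.
\end{remark}

\begin{theorem}[Cluckers]\label{main}
If $X$ is an infinite semi-algebraic set of dimension $m$, then
$X\cong K^m$.
\end{theorem}
\begin{proof}
Since $X$ is infinite, Proposition~\ref{open} gives $m\geq1$. The map
which sends $t\in R$ to $\pi t$ and $t\in K\setminus R$ to $1+1/t$ is
a semi-algebraic injection $K\to R$, and every nonempty open subset of
$K^m$ contains a ball $y+\pi^rR^m\cong R^m$. Hence, by
Definition~\ref{defdim}, $X$ has a semi-algebraic subset
$Z\cong K^m$.
\par
Apply Proposition~\ref{open} to $X\setminus Z$. Each $k$ that occurs
is at most $m$, again by Definition~\ref{defdim}, so each part is
isomorphic to a subset of $K^m$. By Proposition~\ref{absorption} and
Lemma~\ref{rules}(i), $K^m$ absorbs $X\setminus Z$. Therefore
\[
X\cong(X\setminus Z)\sqcup K^m\cong K^m.\qedhere
\]
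\end{proof}

Together with the invariance of the dimension, Theorem~\ref{main}
gives the classification.

\begin{cor}
For infinite semi-algebraic sets $X$ and $Y$ we have $X\cong Y$ if and
only if $\dim(X)=\dim(Y)$.
\end{cor}

\begin{remark}
The description of semi-algebraic sets by polynomials entered only
through the quoted results. The same proof therefore classifies the
infinite definable sets in any expansion of the field $K$ in which
Definition~\ref{defdim} gives a finite dimension and in which
Proposition~\ref{open} and Theorem~\ref{cells} hold, with
``definable'' in place of ``semi-algebraic''.
\end{remark}

\end{document}
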